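# Morphisms preserving interval exchange words: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrož, Masáková and Pelantová found necessary conditions on the matrix of a morphism that preserves the codings of three-interval exchanges. We classify the preserving morphisms themselves, for any number of intervals and any irreducible permutations. A single generic word decides whether a morphism is preserving. We deduce that both of their main theorems hold in this generality. For three intervals we list all preserving morphisms, characterize their matrices exactly, and count the morphisms with a given matrix.

## 1. Introduction

### Notation

Let $\mathcal A$ be an alphabet of $d\ge2$ letters. A *permutation* $\pi=(<_0,<_1)$ is a pair of total orders on $\mathcal A$. We always assume it is irreducible: no proper nonempty subset is an initial segment of both orders. Reversing both orders gives $\bar\pi$.

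Let $\lambda$ be a positive row vector with sum $|\lambda|$. The *$\pi$-exchange* $T$ with lengths $\lambda$ cuts $I=[0,|\lambda|)$ into half-open intervals $I_a$ of lengths $\lambda_a$, in the order $<_0$, and rearranges them in the order $<_1$. Thus $Tx=x+\delta_a$ on $I_a$, where
$$\delta_a=\sum_c(\Omega_\pi)_{ac}\lambda_c,\qquad (\Omega_\pi)_{ac}=\mathbf 1_{c<_1a}-\mathbf 1_{c<_0a}.$$
Note that $\Omega_{\bar\pi}=-\Omega_\pi\ne0$.

A *$\pi$-word* is the two-sided coding of an orbit of a minimal $\pi$-exchange. As in [1], the intervals may be all left-closed or all right-closed. By reflection, $\pi$-words and $\bar\pi$-words are then the same. A $\pi$-word is:

- *regular* if it has $(d-1)n+1$ factors of each length $n$;
- *generic* if it codes a uniquely ergodic exchange with rationally independent lengths.

Primed symbols refer to a second permutation $\pi'$ on an alphabet $\mathcal B$ of $d'\ge2$ letters. A morphism $\varphi:\mathcal A^*\to\mathcal B^*$, possibly erasing, has the matrix $M_{ab}=|\varphi(a)|_b$. It is *$(\pi,\pi')$-preserving* if it maps every $\pi$-word to a $\pi'$-word.

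For $\pi=(ABC,CBA)$, the $\pi$-words are the *3iet words* of [1], regular means non-degenerate, and
$$\Omega_\pi=E=\begin{pmatrix}0&1&1\\-1&0&1\\-1&-1&0\end{pmatrix}.$$

### Previous results

For two letters, a morphism that maps one Sturmian word to a Sturmian word preserves all of them, and is a product of elementary morphisms [4].

For 3iet preserving morphisms, Theorem A of [1] states that $MEM^\top=\pm E$. Theorem B states that either $\det M=\pm1$ and regular words have regular images, or $\det M=0$ and no image is regular. The monoid of these morphisms is not finitely generated [3].

A subclass, the *ternarizations* of pairs of Sturmian morphisms, was introduced in [2]. If a morphism fixes a regular 3iet word, then it or its square is a ternarization [2]. Hejda [7] proved that ternarizations form a proper submonoid of the 3iet preserving morphisms. He also counted them and determined their matrices. The description of the whole monoid was left open.

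For $d\ge3$, Gheeraert [6] showed that only renamings of letters preserve regular codings for all permutations at once. Dolce and Perrin [5], extending Rauzy [11], described the morphisms obtained by inducing a regular exchange on an admissible interval. Jullian [8] gave an algorithm recognizing the automorphisms that arise from self-induced exchanges. I know of no earlier classification of preserving morphisms for a fixed permutation with $d\ge3$.

### New results

Let $\mathbf n\in\mathbb Z_{>0}^{\mathcal B}$ have sum $N$. The $\pi'$-exchange with lengths $\mathbf n$ restricts to a bijection $S_{\mathbf n}$ of $\{0,\dots,N-1\}$.

Let $\theta\in\{\pi,\bar\pi\}$. Label $d$ consecutive points of this set by $\mathcal A$, in the first order of $\theta$. They form a *$\theta$-window* if they meet every cycle of $S_{\mathbf n}$ and the first return map rearranges them in the second order of $\theta$. The *morphism of the window* sends $a$ to the coding of the orbit of the point labelled $a$, up to but excluding its first return to the window.

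**Theorem 1.** *For a morphism $\varphi:\mathcal A^*\to\mathcal B^*$ the following are equivalent.*

1. *$\varphi$ is $(\pi,\pi')$-preserving.*
2. *$\varphi$ maps some generic $\pi$-word to a $\pi'$-word.*
3. *$\varphi$ is the morphism of a $\theta$-window of some $S_{\mathbf n}$, with $\theta\in\{\pi,\bar\pi\}$.*

*In (3), $\mathbf n$ is the vector of column sums of $M$, and $\theta$ and the window are unique. If $d\le2d'-2$, in particular if $d=d'$, these conditions also follow from:*

4. *$\varphi$ maps some regular $\pi$-word to a regular $\pi'$-word.*

*The bound $2d'-2$ is sharp for every $d'$.*

In particular, all preserving morphisms with a given matrix are found by inspecting $N-d+1$ positions of a window.

The next theorem contains Theorems A and B of [1]. The *Rauzy morphisms* in part (d) are the elementary morphisms of one step of left or right Rauzy induction. They are recalled in Section 4.

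**Theorem 2.** *Let $\varphi$ be $(\pi,\pi')$-preserving.*

- *(a) $M\Omega_{\pi'}M^\top=\pm\Omega_\pi$.*
- *(b) The rows of $M$ generate a direct summand of $\mathbb Z^{\mathcal B}$. In particular, $\det M\in\{0,\pm1\}$ if $d=d'$.*
- *(c) If $\operatorname{rank}M=d'$, then $\varphi$ maps regular words to regular words. Otherwise no $\pi$-word has a regular image.*
- *(d) If $d=d'$ and $\det M\ne0$, then $\varphi=\rho_1\circ\dots\circ\rho_r\circ\tau$. Here $\rho_i$ is a Rauzy morphism of type $(\pi_i,\pi_{i-1})$, $\pi_0=\pi'$, and $\tau$ is a bijection of alphabets carrying $\pi$ or $\bar\pi$ to $\pi_r$. Conversely, every such product is preserving.*

Together, the two theorems show that every morphism fixing a regular $\pi$-word is a product as in (d). One need not assume invertibility or pass to a power.

For three intervals everything is explicit. Let $\xi$ exchange $A$ and $C$ and fix $B$. For a $3\times3$ matrix $M$ and a row index $X$, put
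$$b_X=M_{XB},\quad \ell_X=M_{XA}+2M_{XB}+M_{XC},\quad s=b_A+b_C,\quad m=\ell_A+\ell_C.$$

**Theorem 3.**

*(a) A 3iet preserving morphism with column sums $\mathbf n=(x,y,z)$ exists if and only if $x,y,z>0$ and $\gcd(x+y,y+z)=2$. There are then exactly $2(N-2)$ of them, where $N=x+y+z$. They are $\varphi_j$ and $\varphi_j\circ\xi$ for $0\le j\le N-3$, where $\varphi_j$ is the morphism of the window $\{j,j+1,j+2\}$ labelled $A,B,C$.*

*(b) A nonnegative integer matrix $M$ is the matrix of a 3iet preserving morphism if and only if it has no zero column and*
$$MEM^\top=\pm E,\qquad|\det M|\le1,\qquad|b_A\ell_C-b_C\ell_A|<m.$$
*The number of such morphisms with matrix $M$ is then*
$$(2-|\det M|)\cdot\#\Big\{1\le i<m-s:\ \Big\lfloor\frac{(i+s)\ell_A}{m}\Big\rfloor-\Big\lfloor\frac{i\ell_A}{m}\Big\rfloor=b_A\Big\}.$$

*(c) The ternarizations are exactly the 3iet preserving morphisms of determinant $+1$.*

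The last inequality in (b) is the one Hejda found for ternarizations. What is new in (b) is its necessity for all preserving morphisms, the singular case, and the count for each matrix.

## 2. Towers

The left endpoints of the $I_a$ are the *breakpoints* of $T$. The nonzero ones are its *singular points*. By irreducibility, $T^{-1}(0)$ is singular. The exchange is *regular* (Keane's condition) if $T^ne$ is never singular for a breakpoint $e$ and $n\ge1$.

Let $I_w$ be the *cylinder* of points whose forward coding begins with $w$. If nonempty, it is a half-open interval with endpoints in the group generated by the $\lambda_a$. On it, $T^{|w|}$ is the translation by $\delta(w)=\sum_i\delta_{w_i}$. Put $L(T)=\{w:I_w\neq\emptyset\}$, and let $L_n(T)$ be its set of words of length $n$.

We use the following standard facts.

- A minimal $T$ has no periodic points, and its orbits visit any given open subinterval with uniformly bounded gaps. The lengths $|I_w|$ tend to $0$ uniformly as $|w|\to\infty$. Every coding of $T$ has set of factors $L(T)$.
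- For minimal $T$ we have $n+1\le\#L_n(T)\le(d-1)n+1$. The upper bound is attained for all $n$ exactly when $T$ is regular.
- Rationally independent lengths imply regularity, and regularity implies minimality [9].
- For almost every $\lambda$, the exchange is uniquely ergodic [10]. Hence generic words exist.

Write $\varphi(a)=\varphi(a)_0\cdots\varphi(a)_{n_a-1}$. A *tower of type $\theta$ for $\varphi$* consists of a $\pi'$-exchange $T'$, not necessarily minimal, and a half-open interval $J\subset I'$, with the following properties.

- **(T1)** $J$ is partitioned into nonempty half-open intervals $J_a$, in the first order of $\theta$. Moreover $n_a\ge1$ and $J_a\subset I'_{\varphi(a)}$.
- **(T2)** The intervals $T'^{\,n_a}J_a$ partition $J$ in the second order of $\theta$.
- **(T3)** The *floors* $T'^{\,i}J_a$, $0\le i<n_a$, partition $I'$.

Let $\mu_a=|J_a|$ be the *base lengths*. Then $T'$ has lengths $\mu M$. Its first return map to $J$ is a translated copy of the $\theta$-exchange with lengths $\mu$. If that exchange is minimal, so is $T'$.

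**Lemma 4.** *If $\varphi$ has a tower of type $\theta$, then it has one with any prescribed positive base lengths, with the floors in the same order.*

*Proof.* Put
$$P=\{(a,i):0\le i<n_a\},\qquad Q=\{(a,i):1\le i\le n_a\}.$$
Each set indexes a partition of $I'$ by the intervals $T'^{\,i}J_a$, and is ordered accordingly. The labels $(a,0)$ form a consecutive block of $P$, and the labels $(a,n_a)$ form one of $Q$. Collapsing these blocks to a single symbol makes the two ordered sets identical.

Given $\mu>0$, assign length $\mu_a$ to every label $(a,i)$. Lay out intervals from $0$, once in the order of $P$ and once in the order of $Q$. The two blocks have equal total length. Therefore they occupy the same interval, which is the new $J$, and every other label occupies the same interval in both layouts.

The sets $P_b=\{(a,i):\varphi(a)_i=b\}$ are consecutive blocks of $P$, arranged in the first order of $\pi'$. The shift $(a,i)\mapsto(a,i+1)$ maps each of them increasingly onto a consecutive block of $Q$. These image blocks are arranged in the second order of $\pi'$. So the $\pi'$-exchange with lengths $\mu M$ realizes this shift between the two layouts. This gives (T1)–(T3). ∎

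**Lemma 5.** *If $\varphi$ has a tower of type $\theta\in\{\pi,\bar\pi\}$, then $\varphi$ is $(\pi,\pi')$-preserving and $M\Omega_{\pi'}M^\top=\Omega_\theta$. Moreover, taking the morphism of a window is a bijection from the $\theta$-windows of $S_{\mathbf n}$ onto the morphisms with column sums $\mathbf n$ that have a tower of type $\theta$.*

*Proof.* A $\pi$-word $u$ codes an orbit of a minimal $\theta$-exchange, say with lengths $\mu$. In the tower with base lengths $\mu$, the exchange $T'$ is minimal and the corresponding orbit has coding $\varphi(u)$. The same holds with all intervals right-closed. So $\varphi$ is preserving.

Computing the return translation of each $J_a$ in two ways gives $\Omega_\theta\mu^\top=M\Omega_{\pi'}M^\top\mu^\top$. This holds for all $\mu>0$, which proves the identity.

Replacing each integer $j$ by $[j,j+1)$ identifies windows with towers whose base lengths are all $1$. Lemma 4 therefore gives surjectivity.

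Suppose two $\theta$-windows give the same morphism. Deform both towers to the same rationally independent base lengths. They then lie in the same minimal exchange $T'$. The left endpoints of their bases have the same forward coding, so they are equal, and the towers coincide. The position of a window is the number of floors to the left of the base, which deformation does not change. Hence the windows coincide. ∎

## 3. Proof of Theorem 1

The main step is to show that an inclusion of languages forces a monotone map between the intervals.

**Proposition 6.** *Let $T$ be regular and $T'$ minimal. Suppose that $\varphi(L(T))\subset L(T')$ and that $\varphi$ does not erase every letter. Then there is a continuous, strictly monotone map $h:\overline I\to\overline{I'}$ such that, for $w\in L(T)$ and $x\in I_w$,*
$$h(x)\in\overline{I'_{\varphi(w)}},\qquad h(T^{|w|}x)=h(x)+\delta'(\varphi(w)).\tag{1}$$

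*Proof.* By minimality there is $G$ such that every word of $L_G(T)$ has a nonempty image. Put $D=\max_a|\varphi(a)|$.

**Step 1: construction and continuity.** As $w$ runs through the prefixes of the coding of $x\in I$, the intervals $\overline{I'_{\varphi(w)}}$ decrease to a point. Call it $h(x)$. The second formula in (1) follows from
$$I'_{\varphi(wv)}+\delta'(\varphi(w))\subset I'_{\varphi(v)}.$$

By (1), the oscillations of $h$ on $I_w$ and on $T^{|w|}I_w$ tend to $0$ uniformly as $|w|\to\infty$. So $h$ is continuous at $0$ and has a limit at the right end of $I$, which we take as its value there.

Suppose $h$ is discontinuous at an interior point $x$. Then $x$ is the left endpoint of some $I_w$, and also of some $T^{|v|}I_v$. The first property means that some $T^ix$ with $i\ge0$ is a breakpoint. The first such iterate is singular, since $x\ne0$ and $T^{-1}(0)$ is a breakpoint. The second property gives $x=T^je$ for a breakpoint $e$ and some $j\ge1$. Together these contradict regularity.

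**Step 2: $h$ is constant on no open interval.** Otherwise, choose $x$ and $T^nx$ in such an interval, with $n\ge G$. Let $w$ be the word of length $n$ with $x\in I_w$. By (1), $\delta'(\varphi(w))=0$. Since $\varphi(w)$ is a nonempty word of $L(T')$, the exchange $T'$ has a periodic point. This is impossible.

**Step 3: overlaps are bounded.** Let $K_1,\dots,K_k\subset I$ be disjoint compact intervals whose images under $h$ all contain a nonempty open interval $U$. We bound $k$ independently of these intervals. The method is to count occurrences of words inside images of words, as with the coverings used in [6].

Choose $r$ so that no cylinder of length $r$ meets two of the $K_i$. Choose $g$ so that every point enters $U$ within $g$ steps of $T'$. Put $C=G(D+1)$, and let $n\ge1$ satisfy $Cn\ge Gg+r$. Consider the pairs
$$(W,o),\qquad W\in L_{Cn}(T),\quad 0\le o<D.$$
Since $|\varphi(W)|\ge n+D$, each pair determines the word of length $n$ at position $o$ of $\varphi(W)$. We claim that every $v\in L_n(T')$ is determined by at least $k/G$ pairs.

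Let $\Gamma'$ be the countable group generated by the $\lambda'_b$. Choose $y\in I'_v\setminus\Gamma'$, then $0\le t\le g$ with $T'^{\,t}y\in U$, and then $x_i\in K_i$ with $h(x_i)=T'^{\,t}y$.

Let $m_i\ge0$ be least such that the word $w_i$ coding $T^{-m_i}x_i,\dots,T^{-1}x_i$ satisfies $|\varphi(w_i)|\ge t$. Then $m_i\le Gg$, and $o_i=|\varphi(w_i)|-t$ lies in $[0,D)$. Put $z_i=T^{-m_i}x_i$, and let $W_i$ be its forward coding of length $Cn$.

By (1), $h(z_i)=T'^{\,t}y-\delta'(\varphi(w_i))$. This point is not in $\Gamma'$, so it lies in $I'_{\varphi(W_i)}$ itself and not only in its closure. Hence $T'^{\,o_i+t}h(z_i)=T'^{\,t}y$, that is, $T'^{\,o_i}h(z_i)=y$. Thus $(W_i,o_i)$ determines $v$.

Suppose $(W_i,o_i)$ equals a given pair $(W,o)$. Then the prefix of $W$ of length $m_i$ has an image of length $t+o$. At most $G$ prefixes have this property. Furthermore, $W$ and $m_i$ determine the first $r$ letters of the coding of $x_i$, and hence determine $i$. So each pair arises from at most $G$ indices, which proves the claim.

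The complexity bounds now give
$$k(n+1)\le GD\big((d-1)Cn+1\big).$$
Letting $n\to\infty$ yields $k\le GD(d-1)C$.

**Step 4: monotonicity.** Choose a configuration as in Step 3 with $k$ maximal. By Step 2, $k\ge1$. Take a nonempty open interval $V\subset K_1$ with $h(V)\subset U$.

Suppose $h(x)=h(y)$ for some $x<y$ in $V$. By Step 2 there is $z\in(x,y)$ with $h(z)\ne h(x)$. For small $\eta>0$, the images of $[x,z-\eta]$ and $[z+\eta,y]$ contain a common open subinterval of $U$. Replacing $K_1$ by these two intervals contradicts maximality. So $h$ is injective on $V$, and therefore strictly monotone there.

Every orbit enters the middle third of $V$ in bounded time. Hence, for large $n$, every cylinder $I_w$ of length $n$ satisfies $T^jI_w\subset V$ for some $j\le n$. On $I_w$ the map $T^j$ is a translation and $h\circ T^j-h$ is constant. Thus $h$ is strictly monotone on all these cylinders, in the same direction. They partition $I$ and $h$ is continuous, so $h$ is strictly monotone. ∎

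**Conditions (2) and (4) each give a tower.** Assume (2), or assume (4) with $d\le2d'-2$. Let $T$ and $T'$ be exchanges coded by the given word and its image. In case (2), take $T$ uniquely ergodic with rationally independent lengths. Proposition 6 applies.

Put $\theta=\pi$ if $h$ increases and $\theta=\bar\pi$ otherwise. Let $J_a$ be the left-closed, right-open interval with the same endpoints as $h(I_a)$. Put $\mu_a=|J_a|$ and $J=\bigcup J_a$.

No letter is erased, since $h(Tx)=h(x)$ would force $Tx=x$. Properties (T1) and (T2) now follow from (1).

Let $\kappa(y)$ be the number of floors containing $y$, counted by their labels. By (T2), $\kappa$ is $T'$-invariant. It is a right-continuous step function, so by minimality it is a constant $k\ge1$. Property (T3) says that $k=1$, and we prove this in each case. Note that each floor lies in a single $I'_b$.

*Case (2).* The measure $|dh|$ is $T$-invariant by (1). By unique ergodicity, $\mu$ is proportional to $\lambda$. So the $\mu_a$ form a basis of the group $\Gamma$ that they generate.

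Some floor starts at the left endpoint of $I'_b$. Since $\kappa$ is constant, wherever a floor ends inside $I'_b$ another one starts. So $I'_b$ is tiled by some of the floors. It follows that all $\lambda'_b$, and hence all $\delta'_b$, lie in $\Gamma$.

Now $\sum_aM_{ab}\mu_a=k\lambda'_b\in k\Gamma$, so $k$ divides every entry of $M$. Therefore
$$\sum_c(\Omega_\theta)_{ac}\mu_c=\sum_bM_{ab}\delta'_b\in k\Gamma.$$
Thus $k$ divides every entry of $\Omega_\theta$. Some entry is $\pm1$, so $k=1$.

*Case (4).* Each of the $d'-1$ singular points of $T'$ is the left endpoint of exactly $k$ floors. For each $a$, the left endpoints of the floors over $J_a$ form an orbit segment.

Let $a$ and $c$ be the least letters in the first and second orders of $\theta$. They are distinct by irreducibility, and the segment of $c$ is continued by that of $a$. So all the left endpoints form $d-1$ orbit segments. Since $T'$ is regular, each segment visits the singular points at most once. Hence
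$$k(d'-1)\le d-1<2(d'-1),$$
and $k=1$.

**Conclusion.** By Lemma 5, having a tower is equivalent to (3) and implies (1). Condition (1) implies (2) because generic words exist. The sign of $M\Omega_{\pi'}M^\top$ determines $\theta$, and Lemma 5 then determines the window. Sharpness is proved at the end of Section 4. ∎

## 4. Proof of Theorem 2

By Section 3, $\varphi$ has a tower. Part **(a)** is then contained in Lemma 5.

**(b)** It suffices to show that an integer vector $\mu M$, with $\mu$ real, equals $\nu M$ for some integer vector $\nu$. Adding an integer vector to $\mu$, we may assume $\mu>0$.

In the tower with base lengths $\mu$, the exchange $T'$ has integer lengths and integer translations. Every floor over $J_a$ therefore contains $\nu_a=\#(J_a\cap\mathbb Z)$ integers. Counting the integers in $I'_b$ gives $(\mu M)_b=(\nu M)_b$.

For the remaining parts, call the left endpoints of the intervals indexed by $P$ and $Q$ in Lemma 4 the *$P$-points* and *$Q$-points*. Let $J^\circ$ be the open interval with the same endpoints as $J$, and let $T$ be the first return map to $J$. The construction shows the following.

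- $T'$ maps the $P$-points bijectively onto the $Q$-points. Its breakpoints are $P$-points.
- Outside $J^\circ$, the $P$-points and the $Q$-points coincide.
- In terms of labels, the incidences just listed do not depend on $\mu$.
- $J^\circ$ contains exactly $d-1$ points of each kind. The $P$-points there are the singular points of $T$. The $Q$-points there are $T$-images of breakpoints of $T$.

**(c)** Represent a $\pi$-word and its image by a tower with minimal $T$ and $T'$, as in Lemma 5.

Suppose $\operatorname{rank}M<d'$, and choose a nonzero column vector $v$ with $Mv=0$. Let $f$ take the value $\sum_{j<i}v_{\varphi(a)_j}$ on the floor $(a,i)$. Then
$$f(T'y)=f(y)+v_b\qquad(y\in I'_b).$$
So $f$ is not constant, and its jumps form a finite nonempty set of interior points of $I'$. If $y$ is not a breakpoint, then $f$ jumps at $y$ if and only if it jumps at $T'y$.

There are no periodic points. Hence the forward orbit of a jump, including the jump itself, contains a singular point. Likewise its strict backward orbit contains a breakpoint. Thus $T'$ is not regular.

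Now suppose that $\operatorname{rank}M=d'$ and that $T'$ is not regular. We show that $T$ is not regular. Take an orbit segment $y_0,\dots,y_n$ of $T'$, with $n\ge1$, from a breakpoint to a singular point.

If $y_1,\dots,y_n$ avoid $J^\circ$, the segment consists of $P$-points and persists for all base lengths $\mu$. But the vectors $\mu M$ fill an open set, so some of them are rationally independent. This contradicts Keane's theorem.

So let $y_p$ and $y_q$ be the first and last of $y_1,\dots,y_n$ in $J^\circ$. Following the segment forward from $y_0$ shows that $y_p$ is a $Q$-point. Following it backward from $y_n$ shows that $y_q$ is a $P$-point. Since $y_q=T^ry_p$ for some $r\ge0$, the exchange $T$ is not regular.

**(d)** We recall Rauzy induction [11, 5]. Let $T'$ be regular, and let $Z$ be the set of singular points of $T'$ and of $T'^{-1}$. The first return map to $[0,\max Z)$, or to $[\min Z,|\lambda'|)$, is a regular exchange $T''$ of $d'$ intervals, with some permutation $\pi''$. With the usual labelling, the return itineraries define a morphism $\rho$ of the form $b\mapsto bc$ or $b\mapsto cb$, with $b\ne c$, fixing the other letters. This is a *Rauzy morphism of type $(\pi'',\pi')$*. It has a tower, so the converse statement in (d) follows from Lemma 5.

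Let $\det M\neq0$. We use induction on $\sum_an_a$. Take a tower with rationally independent base lengths $\mu$. Then $\mu M$ is rationally independent, so $T'$ is regular.

Suppose first that $Z\not\subset J^\circ$. Then $J$ lies in one of the two Rauzy intervals. The $T''$-itinerary $w$ of any point of $J_a$, until its return to $J$, satisfies $\rho(w)=\varphi(a)$. Since $\rho$ is injective, $w$ depends only on $a$; call it $\psi(a)$.

Then $\varphi=\rho\circ\psi$, and $(T'',J)$ is, up to translation, a tower for $\psi$. The matrix of $\psi$ is nonsingular. Every letter occurs in some $\psi(a)$, so $\psi$ has smaller total length than $\varphi$. The induction hypothesis applies.

Suppose next that $Z\subset J^\circ$. We claim that $J=I'$. Otherwise some endpoint $y_0$ of $J$ is interior to $I'$, and it is a $P$-point. Let $y_p=T'^{\,p}y_0$ be its first iterate in $J^\circ$. This is a $Q$-point.

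Since $d=d'$, the singular points of $T'^{-1}$ account for all $d-1$ of the $Q$-points in $J^\circ$. So $y_{p-1}$ is a breakpoint. It lies outside $J^\circ$, so it equals $0$. Then $p\ge2$ and $y_{p-2}=T'^{-1}(0)\in Z\subset J^\circ$, contrary to the choice of $p$.

Thus $J=I'$, and $\varphi$ is a bijection of alphabets carrying $\theta$ to $\pi'$. ∎

**Sharpness in Theorem 1.** Let $T'$ be regular. Regard $T=T'^{\,2}$ as an exchange of the $d=2d'-1$ cylinders of length two. Its singular points are $e$ and $T'^{-1}e$, for $e$ singular for $T'$. Their $T$-orbits are infinite and disjoint. In particular $T$ maps no singular point to a singular point, which forces its permutation to be irreducible. So $T$ is regular.

The morphism sending each cylinder to its two-letter name satisfies (4). If it were preserving, parts (b) and (c) would show that the rows of its matrix generate $\mathbb Z^{\mathcal B}$. This is impossible, because every row has sum $2$.

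## 5. Proof of Theorem 3

Here $\pi=\pi'=(ABC,CBA)$. A $\bar\pi$-window is a $\pi$-window with the labels $A$ and $C$ exchanged.

**(a)** Let $\mathbf n=(x,y,z)$ be positive. We use the classical description of a three-interval exchange as an induced rotation (see [1, Lemma 2]). Let $R$ be addition of $y+z$ modulo $N+y$, and call the $y$ residues $N,\dots,N+y-1$ *deleted*.

Then $S_{\mathbf n}$ is the first return map of $R$ to $\{0,\dots,N-1\}$. A letter $A$ or $C$ corresponds to one step of $R$. A letter $B$ corresponds to two steps, passing through a deleted point.

The cycles of $S_{\mathbf n}$ are therefore the residue classes modulo $\gcd(x+y,y+z)$, a number smaller than $N$. The return map of a $\pi$-window has two cycles, so a window can exist only if this gcd is $2$.

If the gcd is $2$, the cycles are the two parity classes. Then the return map to any set $\{j,j+1,j+2\}$ exchanges $j$ and $j+2$ and fixes $j+1$. So all $N-2$ such sets are windows, and Theorem 1 gives (a).

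**(b)** Composing with $\xi$ on the right exchanges rows $A$ and $C$, and turns $MEM^\top=-E$ into $MEM^\top=E$. The other conditions are unchanged. So is the counting formula, because $\gcd(\ell_A,m)=1$ by (2) below, and hence
$$\lfloor i\ell_A/m\rfloor+\lfloor i\ell_C/m\rfloor=i-1\qquad(0<i<m).$$
By (a) and Theorem 2, we may therefore assume that $M$ has no zero column, $MEM^\top=E$ and $|\det M|\le1$. We must count the $j$ for which $\varphi_j$ has matrix $M$.

*The shape of $M$.* Put $p_X=M_{XA}+M_{XB}$ and $q_X=M_{XB}+M_{XC}$, so that $\ell_X=p_X+q_X$. Direct expansion gives
$$(MEM^\top)_{XY}=p_Xq_Y-q_Xp_Y.$$
So $MEM^\top=E$ is equivalent to
$$p_Aq_C-q_Ap_C=1,\qquad p_B=p_A+p_C,\qquad q_B=q_A+q_C.$$
Row and column operations then give $\det M=b_B-s$. Write $p=p_B$, $q=q_B$ and $\ell=\ell_A$. Then $m=p+q$, $0<\ell<m$, and
$$\ell q-q_Am=1,\qquad p_Am-\ell p=1.\tag{2}$$
The column sums satisfy
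$$x+y=2p,\qquad y+z=2q,\qquad y=2s+\det M.$$
In particular $\gcd(x+y,y+z)=2$. By (2), the column sums determine $\ell$ and all $p_X,q_X$. Hence $M$ is determined by its column sums together with $s$ and $b_A$. The same applies to the matrix of $\varphi_j$, by Lemma 5.

*The matrix of $\varphi_j$.* Write $j=2t+e$ with $e\in\{0,1\}$. Identify the parity class $e$ of $\mathbb Z/2m$ with $\mathbb Z/m$ by $2w+e\mapsto w$. Then $R$ becomes addition of $q$. The deleted points are the last $s_e$ residues, where $s_0=\lfloor y/2\rfloor$ and $s_1=\lceil y/2\rceil$.

The word $\varphi_j(AC)$ codes this whole cycle, so it contains $s_e$ letters $B$. We therefore need $s_e=s$. This forces $e=0$ if $\det M=1$ and $e=1$ if $\det M=-1$. It allows both parities if $\det M=0$. This accounts for the factor $2-|\det M|$.

For such $e$, the range of $t$ is $0\le t\le m-s-2$. By (2), the orbit of $t$ reaches $w$ after $((w-t)\ell\bmod m)$ steps. In particular it reaches $t+1$ after $\ell$ steps. Hence
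$$\lfloor(w-t)\ell/m\rfloor-\lfloor(w-t-1)\ell/m\rfloor$$
equals $1$ if $w$ is visited before $t+1$, and $0$ otherwise. Summing over the deleted points $m-s\le w<m$ gives
$$|\varphi_j(A)|_B=F(i):=\lfloor(i+s)\ell/m\rfloor-\lfloor i\ell/m\rfloor,\qquad i=m-s-1-t.$$
Here $i$ runs through $1\le i<m-s$. This proves the counting formula.

*When the count is positive.* Put $H=b_Am-s\ell=b_A\ell_C-b_C\ell_A$. Since $|F(i)-s\ell/m|<1$, a positive count implies $|H|<m$.

Conversely, assume $|H|<m$. If $s=0$, then $i=1$ works. Let $s>0$. Since $b_X\le\min(p_X,q_X)$, we have $s\le\min(p,q)$. So $r=s\ell\bmod m$ is nonzero, $H\ne0$, and
$$F(i)=\Big\lfloor\frac{s\ell}{m}\Big\rfloor+\Big\lfloor\frac{(i\ell\bmod m)+r}{m}\Big\rfloor.$$

- If $H>0$, then $b_A=\lfloor s\ell/m\rfloor+1$. We have $s<q$, because $s=q$ would force $b_A=q_A$ and $H=-1$. So $i=p$ is in range. Since $p\ell\equiv-1\pmod m$, we get $F(p)=b_A$.
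- If $H<0$, then $b_A=\lfloor s\ell/m\rfloor$. We have $s<p$, because $s=p$ would force $b_A=p_A$ and $H=1$. So $i=q$ is in range, and $r\ne m-1$. Since $q\ell\equiv1\pmod m$, we get $F(q)=b_A$.

**(c)** Let $\sigma_{01}$ send $A,B,C$ to $0,01,1$, and let $\sigma_{10}$ send them to $0,10,1$. We use the following results of Hejda [7, §3]. Ternarizations are 3iet preserving, and by his description of their matrices they have determinant $1$. A 3iet preserving morphism $\eta$ is a ternarization if and only if
$$\sigma_{01}\eta(B)=\sigma_{01}\eta(AC),\qquad\sigma_{10}\eta(B)=\sigma_{10}\eta(CA).\tag{3}$$

Let $\eta$ be preserving with determinant $1$. By the proof of (b), $y$ is odd, and either $\eta=\varphi_j$ with $j$ even or $\eta=\varphi_j\circ\xi$ with $j$ odd.

The words $\varphi_j(AC)$, $\varphi_j(B)$ and $\varphi_j(CA)$ code full cycles starting at $j$, $j+1$ and $j+2$ respectively. Their $\sigma_{01}$-images are the $R$-codings of length $m$ of these points for the partition $[0,x+y)$, $[x+y,2m)$. The cut points and the step of $R$ are even, so $2t$ and $2t+1$ have the same coding.

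Their $\sigma_{10}$-images are the codings for the partition $[-y,x)$, $[x,N)$ of $\mathbb Z/2m$. Now the cut points are odd, so $2t-1$ and $2t$ have the same coding.

This gives (3) for $\varphi_j$ when $j$ is even, and for $\varphi_j\circ\xi$ when $j$ is odd. ∎

**Examples.** The singular preserving morphisms are exactly those with $y$ even, so there are infinitely many. None is a product of ternarizations and $\xi$. For $\mathbf n=(2,2,4)$ and $j=0$ we obtain
$$A\mapsto AC,\qquad B\mapsto ACBC,\qquad C\mapsto BC.$$

The matrix with rows $(0,2,1)$, $(2,3,5)$, $(3,0,5)$ is given in [1] to show that the conditions found there are not sufficient. Theorem 3 explains why it fails: $|b_A\ell_C-b_C\ell_A|=16$, while $m=13$.
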